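\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmM}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ac}{\mathrm{ac}}

\begin{document}
\setcounter{tocdepth}{1}

\title[Zariski decomposition and volumes on complex manifolds]{Divisorial Zariski decomposition and volumes on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\te$ be a big $(1,1)$-form, not necessarily closed, on an arbitrary compact complex manifold. Its volume is defined as the best constant in a Monge-Amp\`ere inequality. We prove that exactly one current achieves this constant, and that the volume characterizes the divisorial Zariski decomposition. This gives a volume criterion for every pseudoeffective Bott-Chern class. We also show that the volume is differentiable in all directions at closed big forms, and that this can fail at non-closed ones.
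\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Zariski \cite{Zar} and Fujita \cite{F} split a pseudoeffective divisor on a projective surface into a nef part and a negative part. Such a splitting survives in higher dimension if nefness is only required in codimension one. One obtains Nakayama's $\sigma$-decomposition \cite{N} and Boucksom's divisorial Zariski decomposition \cite{Bou2}
$$\alpha=Z(\alpha)+\{N(\alpha)\},$$
which exists for every pseudoeffective Bott-Chern class on every compact complex manifold. Di Nezza, Floris and Trapani \cite{DFT} showed that, for a big class on a K\"ahler manifold, the volume recognizes this decomposition. Their criterion says nothing outside Fujiki's class $\mathcal C$, where no class is big \cite{DP}.

Every compact complex manifold $X$ does carry big \emph{forms}, once these are allowed not to be closed. Let $n=\dim X$, fix a smooth volume form $\mu$ of mass one, and for a smooth real $(1,1)$-form $\te$ put
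$$\vol(\te):=\sup\big\{c\geq 0\;:\;\text{some }T=\te+dd^c\f\geq0\text{ satisfies }T_{\ac}^n\geq c\,\mu\big\}.$$
For closed big forms this is the usual volume of the class. We prove the following.

\begin{thmM}
Let $X$ be any compact complex manifold and let $\te$ be a big form on $X$. Suppose that $\te=\te_1+\te_2$, with $\te_1$ modified nef and $\te_2$ pseudoeffective; none of these forms is assumed closed. Then $\vol(\te_1)=\vol(\te)$ precisely when this sum is the divisorial Zariski decomposition of $\te$.
\end{thmM}

\noindent In particular, equality of the volumes forces $\te_2$ to be closed. By adding small multiples of a Hermitian metric, we also obtain a volume criterion in the full generality of Boucksom's construction (Theorem \ref{psef}).

The argument of \cite{DFT} compares total Monge-Amp\`ere masses and then uses the uniqueness theorem of \cite{BEGZ}. In our setting these masses are not cohomological, and they can even be unbounded \cite{XZ}. We prove instead that the supremum above is achieved by a single current (Theorem \ref{extremal}). This current is a Hermitian metric on a Zariski open set, and its uniqueness comes from a Liouville property of its Laplacian.

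For positive $\te$, that theorem goes back to Cherrier \cite{Ch} and Tosatti-Weinkove \cite{TW}; see \cite{KN} for uniqueness with rough densities. Solutions were constructed by Guedj-Lu \cite{GL} for semipositive big forms, with smoothness on a Zariski open set, and weak solutions for big forms are studied in \cite{BGL}. Regularity in closed big classes is the subject of \cite{GM}, and we claim nothing new about it.

A second proof of the criterion, due to Boucksom and recorded in \cite{DFT}, uses the differentiability of the volume. On K\"ahler manifolds this amounts to Demailly's inequality for nef classes \cite[Conjecture 10.1]{BDPP},
\begin{equation}\label{morse}
\vol(\alpha-\beta)\geq\alpha^n-n\,\alpha^{n-1}\cdot\beta .
\end{equation}
After \cite{BFJ}, it was proved by Witt Nystr\"om \cite{WN} on projective manifolds and by Tosatti \cite{To} on all compact K\"ahler manifolds. Building on Tosatti's theorem, we show that at a closed big form the volume is differentiable along \emph{every} smooth form, so that its derivative is a current rather than a class (Theorem \ref{diff}). At a non-closed form, differentiability can fail even along a divisor (Proposition \ref{kink}). The second proof is therefore not available for the Main Theorem.

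We do not settle Demailly's conjecture on non-K\"ahler manifolds, either in the form \eqref{morse} or in the strong form studied in \cite{LMMQ}. In particular, we do not prove that a closed class of positive volume is big.

The note is organized as follows. Section 1 sets up the decomposition and the volume for non-closed forms. Section 2 constructs the extremal current and proves the Main Theorem. Section 3 contains the applications to the volume function.

\section{Preliminaries}

Throughout, $X$ is a connected compact complex manifold of dimension $n\geq2$, $\omega$ is a Hermitian metric, and $dd^c=\frac i\pi\partial\bar\partial$. A \emph{form} is a smooth real $(1,1)$-form, and its \emph{class} is $\{\te\}=\te+dd^cC^\infty(X,\R)$. All the notions below depend only on the class. Divisors have real coefficients.

\subsection{Positive currents}
A quasi-psh function $\f$ is \emph{$\te$-psh} if $T=\te+dd^c\f\geq0$. We then call $T$ a positive current in $\{\te\}$, and we write $\nu(T,D)$ for the generic Lelong number of $\f$ along a prime divisor $D$. The $\te$-psh functions with supremum zero form a compact subset of $L^1$. If there are any, their upper envelope has \emph{minimal singularities}, that is, it dominates each of them up to a constant.

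Let $Z$ be a proper analytic subset. Locally $\f$ is a psh function plus a smooth one, and smooth forms put no mass on $Z$. Hence, as in the closed case \cite[Chapter III]{Dem},
\begin{equation}\label{siu}
\mathbf 1_ZT=\sum_{D\subset Z}\nu(T,D)[D],
\end{equation}
and a $\te$-psh function on $X\setminus Z$ which is bounded above extends to $X$. In particular, if $\pi$ is a modification, the $\pi^\star\te$-psh functions are the pull-backs of the $\te$-psh functions.

\subsection{Big and modified nef forms}
\begin{defi}
The form $\te$ is \emph{pseudoeffective} if $\{\te\}$ contains a positive current. It is \emph{big} if $\{\te\}$ contains a \emph{strictly positive} current, that is, a current $T\geq\e\omega$ with $\e>0$. It is \emph{modified nef} if, for each $\e>0$, the class $\{\te+\e\omega\}$ contains a positive current $T$ with $\nu(T,D)=0$ for all $D$.
\end{defi}

A quasi-psh function has \emph{analytic singularities} if it is smooth off an analytic set and is locally equal to $a\log\sum_k|g_k|+O(1)$, where $a>0$ and the $g_k$ are holomorphic functions defining that set. We use Demailly's regularization in the following form.

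\begin{pro}[{\cite[Proposition 3.7]{Dem92}}]\label{reg}
If $\te+dd^c\f\geq2\e\omega$, there is a function $\tau\geq\f$ with analytic singularities such that $\te+dd^c\tau\geq\e\omega$.
\end{pro}

For $\te$ big, $E_{nK}(\te)$ denotes the intersection of the polar sets of the strictly positive currents with analytic singularities in $\{\te\}$. It is the polar set of one of them: take the maximum of finitely many potentials and apply Proposition \ref{reg}. A prime divisor $D$ lies in $E_{nK}(\te)$ exactly when $\nu(T,D)>0$ for every strictly positive $T\in\{\te\}$.

\subsection{The divisorial Zariski decomposition}
\begin{defi}
Let $\te$ be big and let $T_{\min}\in\{\te\}$ have minimal singularities. We set
$$N(\te):=\sum_D\nu(T_{\min},D)\,D,\qquad Z(\te):=\{\te\}-\{N(\te)\}.$$
The sum is finite, since it is supported in $E_{nK}(\te)$. We say that $\te=\te_1+\te_2$ is the \emph{divisorial Zariski decomposition} if $\{\te_2\}=\{N(\te)\}$.
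\end{defi}

The next lemma is due to Boucksom in the closed case \cite[\S3]{Bou2}. We check that closedness plays no role.

\begin{lem}\label{basic}
Let $\te$ be big and put $P=Z(\te)$.
\begin{enumerate}
\item If $0\leq E\leq N(\te)$, then $T\mapsto T-[E]$ is a bijection from the positive currents in $\{\te\}$ to those in $\{\te\}-\{E\}$, and it preserves strict positivity. In particular $P$ is big and modified nef.
\item A prime divisor lies in $E_{nK}(\te)$ if and only if it lies in $E_{nK}(P)$.
\item If $E\geq0$ is supported in $E_{nK}(P)$, then $N(P+\{E\})=E$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows from \eqref{siu}, and it gives the ``if'' part of (2). Suppose that some strictly positive current in $P$ has zero Lelong number along $D$. Adding a small smooth form, we find such a current in $P+\e\{D\}$ for small $\e>0$. If $D$ occurred in $N(\te)$, adding $[N(\te)-\e D]$ would contradict the minimality of $N(\te)$. So $D$ does not occur, and $D\not\subset E_{nK}(\te)$.

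For (3), the divisor $E':=E-N(P+\{E\})$ is effective, and $P+\{E'\}$ contains a positive current $R$ with no divisorial Lelong numbers. Suppose that $E'\neq0$. Take $S\in P$ strictly positive and put $F=\sum_{D\subset\supp E'}\nu(S,D)D$. All these coefficients are positive, so there is a smallest $t>0$ with $tF\geq E'$. The current
$$R+t(S-[F])+[tF-E']\in(1+t)P$$
is strictly positive and has zero Lelong number along a component of $E'$. This is a contradiction.
\end{proof}

\subsection{Volume of a form}
We allow slightly more general measures than in the Introduction. A probability measure $\mu=f\omega^n$ is \emph{admissible} if $f$ is smooth and is bounded below by a positive multiple of a power of the distance to a proper analytic subset $Z_\mu$. Volume forms correspond to $Z_\mu=\emptyset$. By the \L ojasiewicz inequality, admissibility is preserved by pull-back under modifications. We fix an admissible $\mu$.

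\begin{defi}
If $\te$ is pseudoeffective, $\vol(\te)$ is the supremum of the $c\geq0$ for which some positive current $T\in\{\te\}$ satisfies $T_\ac^n\geq c\mu$ almost everywhere. Here $T_\ac$ is the absolutely continuous part of $T$. Otherwise $\vol(\te)=0$.
\end{defi}

By the arithmetic-geometric mean inequality, $T_\ac^n\geq c\mu$ implies
\begin{equation}\label{amgm}
T\wedge\gamma^{n-1}\geq(c\mu/\gamma^n)^{1/n}\,\gamma^n\quad\text{for every Hermitian metric }\gamma.
\end{equation}
The converse follows by taking absolutely continuous parts in \eqref{amgm} for a countable dense set of metrics. The condition is therefore weakly closed in $(T,c)$. By compactness, the supremum is finite and is achieved.

The volume is unchanged when $\te$ and $\mu$ are pulled back by a modification. Minkowski's determinant inequality shows that $\vol^{1/n}$ is superadditive on pseudoeffective forms. For $\te$ big, Lemma \ref{basic}(1) gives
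\begin{equation}\label{easy}
\vol(\{\te\}-\{E\})=\vol(\te)\qquad\text{if }0\leq E\leq N(\te).
\end{equation}

\section{Proof of the Main Theorem}

Everything rests on the following statement.

\begin{thm}\label{extremal}
Let $\te$ be big. There is exactly one positive current $T_\te\in\{\te\}$ with $(T_\te)_\ac^n\geq\vol(\te)\mu$. It has minimal singularities. Outside $E_{nK}(\te)\cup Z_\mu$ it is a smooth Hermitian metric, and there $T_\te^n=\vol(\te)\mu$.
\end{thm}

If $\te$ is closed and $X$ is K\"ahler, integrating the last equation shows that $\vol(\te)$ is the volume of $\{\te\}$ in the sense of \cite{Bou1,BEGZ}. We first deduce the Main Theorem.

\begin{pro}\label{rigid}
Let $\te=\te'+\te''$ be big, with $\te'$ and $\te''$ pseudoeffective and $\vol(\te')=\vol(\te)$. Then every positive current in $\{\te''\}$ has the form $[E]$, with $0\leq E\leq N(\te)$.
\end{pro}

\begin{proof}
Let $T'\in\{\te'\}$ achieve $\vol(\te')$ and let $R\in\{\te''\}$ be positive. Then $T'+R$ achieves $\vol(\te)$, so it equals $T_\te$. Outside $Z=E_{nK}(\te)\cup Z_\mu$, both $T'$ and $R$ are thus dominated by a smooth metric, and $(T_\te-R)^n\geq T_\te^n$. Hence $R$ vanishes outside $Z$, and $R=[E]$ by \eqref{siu}. Finally $[E]\leq T_\te$ and $T_\te$ has minimal singularities, so $E\leq N(\te)$.
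\end{proof}

\begin{proof}[Proof of the Main Theorem]
One implication is \eqref{easy}. Assume that $\vol(\te_1)=\vol(\te)$. By Proposition \ref{rigid}, $\{\te_2\}=\{E\}$ with $0\leq E\leq N(\te)$. Choose $S\in\{\te\}$ with $S\geq\delta\omega$, and $T_\e\in\{\te_1\}$ with $T_\e\geq-\e\omega$ and no divisorial Lelong numbers. The current
$$\frac{\delta}{\delta+\e}\,(T_\e+[E])+\frac{\e}{\delta+\e}\,S\in\{\te\}$$
is positive. Taking its Lelong numbers and letting $\e\to0$ gives $N(\te)\leq E$.
\end{proof}

\subsection{A barrier}\label{setup}
Put $Z=E_{nK}(\te)\cup Z_\mu$. By blowing up smooth centres over $Z$, we turn it into a simple normal crossing divisor $D$, possibly empty. The pull-back of $\{\omega\}$, minus the class of a suitable small effective exceptional divisor, contains a Hermitian metric. It is therefore enough to prove Theorem \ref{extremal}, with smoothness on $\Omega:=X\setminus D$, in the following situation.

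Let $s$ be the section defining $D$, and choose a smooth metric on $\mathcal O(D)$ with $\sigma:=\log|s|\leq-1$. Then $f\geq C^{-1}e^{N\sigma}$ for some $N\geq1$. After rescaling $\omega$, there is a $\te$-psh function $\psi_0$, smooth on $\Omega$, such that
$$C\sigma\leq\psi_0\leq0,\qquad \te+dd^c\psi_0\geq2\omega.$$

By a \emph{barrier} we mean the potential of a strictly positive current in $\{\te\}$ which is smooth off an analytic set and tends to $-\infty$ along it. Since $dd^c\sigma$ is bounded on $\Omega$, for small $\kappa>0$ the functions
$$\tau_0:=\psi_0+\kappa\sigma,\qquad\psi:=\psi_0+2\kappa\sigma+\kappa e^{\sigma/n}$$
are barriers, and on $\Omega$
$$\te_\psi:=\te+dd^c\psi\geq\omega+\kappa n^{-2}e^{\sigma/n}\,d\sigma\wedge d^c\sigma .$$
Near a point of $D$ we have $\sigma=\sum_{i\leq k}\log|z_i|$ up to a smooth function, with $k\leq n$. There $|d\sigma|\geq C^{-1}\max_{i\leq k}|z_i|^{-1}\geq C^{-2}e^{-\sigma/n}$. Consequently
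\begin{equation}\label{barrier}
\te_\psi\geq\omega,\qquad\te_\psi^n\geq C^{-1}e^{-\sigma/n}\omega^n\qquad\text{on }\Omega.
\end{equation}

\subsection{A smooth solution}
\begin{lem}\label{exist}
There are $c>0$ and a $\te$-psh function $\f\leq0$, smooth on $\Omega$, with the following properties. The current $T=\te+dd^c\f$ satisfies $T^n=c\mu$ on $\Omega$, and $\f-\tau$ is bounded below for every barrier $\tau$.
\end{lem}

\begin{proof}
We make the class positive by changing $\te$ only near $D$. Constants denoted by $C$ do not depend on the index $j$.

\smallskip
\emph{Step 1: approximation.} Fix $A>0$ with $\te+A\omega>0$. Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set
$$\te_j:=\te+A\chi(\sigma+j)\,\omega.$$
If $m$ is large and $\psi_m$ is a regularized maximum of $\psi$ and $-m$, then $\psi_m$ is smooth and $\te_j+dd^c\psi_m>0$ on $X$. By \cite{TW}, in the class of a Hermitian metric one can prescribe the volume form up to a constant factor. So there are $c_j>0$ and $\f_j\in C^\infty(X)$ with
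$$T_j:=\te_j+dd^c\f_j>0,\qquad T_j^n=c_j(f+1/j)\,\omega^n,\qquad\sup\f_j=0.$$
The $\f_j$ are $C\omega$-psh, hence bounded in $L^1$. Integration by parts bounds $\int T_j\wedge\omega^{n-1}$, so $c_j\leq C$ by \eqref{amgm}. At a minimum point of $\f_j-\psi$ we have $T_j\geq\omega$, so $c_j\geq C^{-1}$.

\smallskip
\emph{Step 2: a lower bound.} We follow B\l ocki's method \cite{Bl}. Let $\tau\leq0$ be a barrier, and let $m_j$ be the minimum of $\f_j-\tau$. Choose a coordinate unit ball centred at a minimum point, from a uniformly bounded family of charts. Fix $\e>0$, depending only on $\tau$, with $\e\,dd^c|z|^2\leq\te+dd^c\tau$. Put $v=\f_j-\tau+\e|z|^2$.

For $p\in\R^{2n}$ with $|p|<\e/2$, the function $v-p\cdot z$ has its minimum over the closed ball at an interior point. There $v$ is smooth, $\nabla v=p$, $D^2v\geq0$ and $v\leq m_j+\e$. Let $\Gamma$ be the set of these points. On $\Gamma$ we have $0\leq dd^cv\leq T_j$, and hence
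$$\det D^2v\leq C(\det v_{k\bar l})^2\leq C.$$
The area formula shows that the Lebesgue measure of $\Gamma$ is at least $C^{-1}\e^{2n}$. Since $\f_j\leq m_j+\e$ on $\Gamma$, the $L^1$ bound gives
\begin{equation}\label{lower}
\f_j\geq\tau-C_\tau .
\end{equation}
Applying this to $\tau_0$, we can fix $C_0$ so that $u:=\f_j-\psi+C_0\geq1-\kappa\sigma$ for all $j$.

\smallskip
\emph{Step 3: a second order bound.} This is the estimate of Aubin, Yau and Cherrier, with Tsuji's barrier \cite{Ts} and a concave term as in \cite{PS}. The derivatives of order one and two of $\te_j$ and of $\log(f+1/j)$ are bounded by $Ce^{-2N\sigma}$. They are therefore bounded by $CR$, where $R:=e^{Ku}$ and $K=2N/\kappa$.

Let $\gamma(u)=Bu+\log u$, with $B\geq K$ to be chosen. On the projectivized tangent bundle of $\Omega$ consider
$$H=\log\frac{T_j(\xi,\bar\xi)}{\omega(\xi,\bar\xi)}-\gamma(u).$$
It tends to $-\infty$ over $D$, so it has a maximum at some point $(x,\xi)$. Take holomorphic coordinates, from a uniformly bounded family, in which at $x$ the metric $\omega$ is the identity, $T_j$ is diagonal with entries $\lambda_i$, and $\xi=\partial_1$. We write $T_{k\bar l}$ for the coefficients of $T_j$, and set
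$$\Delta=\tr_{T_j}dd^c,\qquad S=\sum_i\lambda_i^{-1},\qquad a_i=\lambda_1^{-1}\partial_iT_{1\bar1}.$$
The function $\log T_{1\bar1}-\log\omega_{1\bar1}-\gamma(u)$ has a local maximum at $x$. Hence $|a_i|\leq C+(B+1)|u_i|$ at $x$.

Differentiating the equation twice gives
$$\sum_i\frac{\partial_1\partial_{\bar1}T_{i\bar i}}{\lambda_i}\geq\sum_{i,k}\frac{|\partial_1T_{i\bar k}|^2}{\lambda_i\lambda_k}-CR .$$
Since $T_j-\te_j=dd^c\f_j$, we also have
$$\partial_i\partial_{\bar i}T_{1\bar1}=\partial_1\partial_{\bar1}T_{i\bar i}+O(R),\qquad\partial_1T_{i\bar1}=\lambda_1a_i+O(R).$$
Keep only the terms with $k=1$. The sum $\sum|a_i|^2/\lambda_i$ then cancels, and we get
$$\Delta\log T_{1\bar1}\geq-\frac{CR}{\lambda_1}\Big(1+S+\sum_i\frac{|a_i|}{\lambda_i}\Big).$$

Suppose that $\lambda_1\geq(B+1)uR$ at $x$. Then $R|a_i|/\lambda_1\leq C+|u_i|/u$. By the Cauchy-Schwarz inequality,
$$\Delta(\log T_{1\bar1}-\log\omega_{1\bar1})\geq-C_1(1+S)-u^{-2}\sum_i\frac{|u_i|^2}{\lambda_i},$$
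with $C_1$ independent of $B$. By \eqref{barrier} we have $\Delta u\leq n-S$, so
$$-\Delta\gamma(u)\geq BS-(B+1)n+u^{-2}\sum_i\frac{|u_i|^2}{\lambda_i}.$$
The two left-hand sides have a nonpositive sum. With $B=\max(K,C_1+1)$ we obtain $S\leq C$. As $\prod\lambda_i\leq C$, this gives $\lambda_1\leq C$.

In either case $\lambda_1\leq Cue^{Ku}$ at $x$. Thus $H\leq C$, that is, $T_j\leq Cue^{Bu}\omega$ on $\Omega$.

\smallskip
\emph{Step 4: the limit.} We have $u\leq C_0-\psi$. On compact subsets of $\Omega$ the $T_j$ are therefore uniformly equivalent to $\omega$, and $\te_j=\te$ for large $j$. The interior Evans-Krylov estimate \cite{TWWY} and Schauder theory bound all derivatives of $\f_j$ there. A subsequence of $(c_j,\f_j)$ converges to a pair $(c,\f)$ solving the equation on $\Omega$. The function $\f\leq0$ extends across $D$, and \eqref{lower} passes to the limit.
\end{proof}

\subsection{The Liouville property}\label{liouville}
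Let $(c,\f)$ be any pair with the properties listed in Lemma \ref{exist}. On $\Omega$ put $\Delta=\tr_Tdd^c$ and
$$\rho:=\f-\psi+C_0,\qquad Q:=(\te_\psi^n/T^n)^{1/n}.$$
We choose the constants so that $1-\kappa\sigma\leq\rho\leq-C\sigma$. By \eqref{barrier}, $Q\geq C^{-1}e^{-\sigma/n^2}$. For a small $b>0$ we thus have
\begin{equation}\label{rho}
\Delta\rho=n-\tr_T\te_\psi\leq n(1-Q),\qquad e^{-b\rho}Q\to+\infty\ \text{ along }D .
\end{equation}
In particular $\Delta\rho\leq-1$ on $\{\sigma<-L\}\cap\Omega$ when $L$ is large.

We say that a function $w$ on $\Omega$ has \emph{slow growth} if $w-\e\rho$ is bounded above for every $\e>0$. Subharmonicity refers to $\Delta$ and is meant in the sense of distributions, for the canonical upper semicontinuous representative.

\begin{lem}\label{liou}
\begin{enumerate}
\item A subharmonic function of slow growth on $\Omega$ is constant.
\item For every $\te$-psh function $\f'$, the difference $\f'-\f$ is bounded above.
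\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ have slow growth and be subharmonic near $D$, and take $L$ large. Then $w-\e\rho$ is subharmonic on $\{\sigma<-L\}\cap\Omega$ and tends to $-\infty$ along $D$. Applying the maximum principle and letting $\e\to0$, we get
\begin{equation}\label{max}
\sup_\Omega w=\max_{\{\sigma\geq-L\}}w .
\end{equation}
Since $\Omega$ is connected, (1) follows from the strong maximum principle.

For (2), Proposition \ref{reg} provides a barrier lying above $(1-\e)\f'+\e\psi$. Hence $\f\geq(1-\e)\f'+\e\psi-C_\e$, which shows that $\f'-\f$ has slow growth. We have $\Delta(\f'-\f)\geq-n$, while $\Delta e^{-b\rho}\geq-be^{-b\rho}\Delta\rho$ tends to $+\infty$ along $D$ by \eqref{rho}. So \eqref{max} applies to $\f'-\f+e^{-b\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}]
By Lemma \ref{liou}(2), $T$ has minimal singularities. Let $T'=\te+dd^c\f'\geq0$ satisfy $(T')_\ac^n\geq c'\mu$ with $c'\geq c$. Applying \eqref{amgm} on $\Omega$ with $\gamma=T$, we find
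$$\Delta(\f'-\f)\geq n\big((c'/c)^{1/n}-1\big)\geq0 .$$
By Lemma \ref{liou}, $\f'-\f$ is constant. Therefore $T'=T$ and $c'=c$. This proves both $c=\vol(\te)$ and the uniqueness.
\end{proof}

\section{Some properties of the volume function}

\subsection{Pseudoeffective classes}
Let $\alpha\in H^{1,1}_{BC}(X,\R)$ be pseudoeffective. By definition, Boucksom's negative part $N(\alpha)$ is the increasing limit of $N(\alpha+\e\{\omega\})$ as $\e\downarrow0$. It has finitely many components \cite[Theorem 3.12]{Bou2}.

\begin{thm}\label{psef}
Let $\alpha=\alpha_1+\alpha_2$ in $H^{1,1}_{BC}(X,\R)$, with $\alpha_1$ modified nef and $\alpha_2$ pseudoeffective. Then $\alpha_2=\{N(\alpha)\}$ if and only if for each $t\in(0,1)$ there is $\e>0$ such that
$$\vol(\alpha-t\alpha_2+\e\{\omega\})=\vol(\alpha+\e\{\omega\}).$$
\end{thm}

\begin{proof}
For small $\e$ we have $tN(\alpha)\leq N(\alpha+\e\{\omega\})$, so \eqref{easy} gives the necessity. Conversely, let $R\in\alpha_2$ be positive. By Proposition \ref{rigid}, $R=[E]$ with $tE\leq N(\alpha)$ for all $t<1$. Since $\alpha_1$ is modified nef, $N(\alpha+\e\{\omega\})\leq E$ for all $\e>0$. Thus $E=N(\alpha)$.
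\end{proof}

\subsection{Strict monotonicity and strict concavity}
For closed forms, the first assertion below is in \cite{DFT}. For the second, in the algebraic case, see \cite{BFJ,LX}.

\begin{thm}\label{strict}
Let $\te$ and $\te'$ be big.
\begin{enumerate}
\item Let $D$ be a prime divisor and $t>0$. Then $\vol(\{\te\}+t\{D\})=\vol(\te)$ if and only if $D\subset E_{nK}(\te)$.
\item We have $\vol(\te+\te')^{1/n}=\vol(\te)^{1/n}+\vol(\te')^{1/n}$ if and only if $Z(\te)$ and $Z(\te')$ are proportional.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $D\subset E_{nK}(\te)$, Lemma \ref{basic} shows that $\{\te\}+t\{D\}$ has positive part $Z(\te)$, and \eqref{easy} applies. Conversely, if the volumes agree, Proposition \ref{rigid} shows that $D$ occurs in $N(\{\te\}+t\{D\})$. The Main Theorem shows that the positive part is $Z(\te)$. Two applications of Lemma \ref{basic}(2) give $D\subset E_{nK}(\te)$.

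(2) If equality holds, Minkowski's inequality and Theorem \ref{extremal} give $T_\te+T_{\te'}=T_{\te+\te'}$. Minkowski's inequality is then an equality on a Zariski open set. There $T_{\te'}=\lambda T_\te$, with $\lambda^n=\vol(\te')/\vol(\te)$. By \eqref{siu},
$$T_{\te'}-[N(\te')]=\lambda\big(T_\te-[N(\te)]\big)\quad\text{on }X,$$
so $Z(\te')=\lambda Z(\te)$. Conversely, if this holds, Lemma \ref{basic} gives $Z(\te+\te')=(1+\lambda)Z(\te)$, and we conclude by \eqref{easy}.
\end{proof}

\subsection{Differentiability}
\begin{thm}\label{diff}
Let $\te$ be big, and put $Z=E_{nK}(\te)\cup Z_\mu$ and $\Omega=X\setminus Z$. There is a unique smooth function $h>0$ on $\Omega$ with $dd^c(hT_\te^{n-1})=0$ and $\int_\Omega h\,d\mu=1$. The form $hT_\te^{n-1}$ has finite mass. The formula
\begin{equation}\label{deriv}
\frac{d}{dt}\Big|_{t=0}\vol(\te+t\beta)=n\int_\Omega h\,\beta\wedge T_\te^{n-1}
\end{equation}
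holds in each of the following cases:
\begin{enumerate}
\item $\beta$ is a form which is zero at every point of $Z$;
\item $\te$ is closed and $\beta$ is an arbitrary form. In this case $h=1$.
\end{enumerate}
\end{thm}

\begin{proof}
We pass to the model of \S\ref{setup} and use the notation of \S\ref{liouville}, with $T=T_\te$ and $c=\vol(\te)$. Since $\vol^{1/n}$ is concave on the open cone of big forms, the one-sided derivative
$$\delta(\beta):=\lim_{t\downarrow0}t^{-1}\big(\vol(\te+t\beta)^{1/n}-c^{1/n}\big)$$
is finite, positively homogeneous and superadditive. By the Hahn-Banach theorem, $\delta$ is the pointwise minimum of the linear functionals $\Lambda\geq\delta$. It is enough to show that every such $\Lambda$ takes the expected value on $\beta$.

We have $\delta\geq0$ on semipositive forms and $\delta=0$ on $dd^c$-exact forms. So $\Lambda$ is a positive $dd^c$-closed current of bidimension $(1,1)$. In what follows, $\chi$ is a smooth function with compact support in $\Omega$ and values in $[0,1]$.

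\smallskip
\emph{Step 1: the shape of $\Lambda$ on $\Omega$.} Let $\beta'$ have compact support in $\Omega$ and satisfy $\tr_T\beta'=0$. Take $\chi=1$ on its support. For $\e>0$ and small $t>0$ we have $(T+t(\pm\beta'+\e\chi T))^n\geq T^n$. Hence $\Lambda(\pm\beta'+\e\chi T)\geq0$, and so $\Lambda(\beta')=0$. It follows that
$$\Lambda|_\Omega=c^{1/n-1}hT^{n-1}$$
for a distribution $h\geq0$. The equation $dd^c(hT^{n-1})=0$ is elliptic, so $h$ is smooth. It is either positive or identically zero.

\smallskip
\emph{Step 2: normalization.} From $((1-t\chi)T)^n\geq(1-t)^nT^n$ we get $\delta(-\chi T)\geq-c^{1/n}$. Therefore $\int_\Omega h\,d\mu\leq1$.

For the converse, fix $\e\in(0,1)$ and put $p=\e e^{-b\rho}\leq\e$. By \eqref{rho} we can choose $\chi=1$ on $\{pQ\leq1+\e\}$. For $0<t<1$ we have on $\Omega$
$$\te+t(1+\e)\chi T+dd^c(\f+tp/b)\geq\big(1-tp+t(1+\e)\chi\big)T+tp\,\te_\psi .$$
By Minkowski's inequality, the $n$-th power of the right-hand side is at least
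$$\big(1-tp+t(1+\e)\chi+tpQ\big)^nT^n\geq(1+t)^nT^n.$$
The potential is bounded above, so it extends across $D$. Thus $\delta((1+\e)\chi T)\geq c^{1/n}$, which gives $(1+\e)\int_\Omega h\,d\mu\geq1$. We conclude that $\int_\Omega h\,d\mu=1$.

\smallskip
\emph{Step 3: uniqueness of $h$.} Let $h'$ be another positive solution, scaled to agree with $h$ at one point, and put $m=\min(h,h')$. By Kato's inequality, $\nu:=-dd^c(mT^{n-1})$ is a positive measure. Let $G$ be smooth, convex and nonincreasing, with $G(0)=1$ and $G=0$ on $[2,\infty)$. The function $G(\rho/k)$ has compact support in $\Omega$, and $\Delta G(\rho/k)\geq-Ck^{-1}(\Delta\rho)_+$. Hence
$$\int_\Omega G(\rho/k)\,d\nu\leq\frac Ck\int_\Omega m\,(\Delta\rho)_+\,T^n .$$
The last integrand has compact support by \eqref{rho}. Letting $k\to\infty$ gives $\nu=0$. Now $h-m$ and $h'-m$ are nonnegative solutions with a zero, so both vanish. This proves the uniqueness of $h$. It also proves (1), because $\Lambda$ has measure coefficients.

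\smallskip
\emph{Step 4: the closed case.} If $\te$ is closed, then $h=1$ by uniqueness. The manifold has a K\"ahler modification \cite{DP}, so we may assume that $\omega$ is K\"ahler. Tosatti's theorem \cite[Corollary 1.2]{To} says that the volume of closed classes is differentiable at $\alpha=\{\te\}$, with derivative $n\langle\alpha^{n-1}\rangle$. Since $T$ has minimal singularities, $\langle\alpha^{n-1}\rangle\cdot\{\omega\}=\int_\Omega\omega\wedge T^{n-1}$ by \cite[Definition 1.17]{BEGZ}. Thus
$$\Lambda(\omega)=c^{1/n-1}\int_\Omega\omega\wedge T^{n-1}.$$
The right-hand side is the mass of $\Lambda$ on $\Omega$. So $\Lambda$ puts no mass on $D$, and (2) follows.
\end{proof}

Closedness cannot be dropped from the second assertion.

\begin{pro}\label{kink}
There are a projective threefold, an admissible measure, a semipositive big form $\te$ and a prime divisor $E$ such that $t\mapsto\vol(\{\te\}+t\{E\})$ is not differentiable at $t=0$.
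\end{pro}

\begin{proof}
Let $\pi:X\to\mathbb P^3$ be the blow-up of a line, with exceptional divisor $E$. Let $U\subset\mathbb P^3$ be a small ball meeting the line. Choose a smooth function $a\geq0$ on $X$ which vanishes on $\pi^{-1}(U)$ but not on all of $E$. Set
$$\te=\pi^\star\omega_{FS}+a\,\omega,\qquad c=\int_X\te^3,\qquad\mu=\te^3/c.$$
Then $\te$ is big, $\mu$ is admissible, and \S\ref{setup} applies with $D=E$. The pair $(c,0)$ has the properties listed in Lemma \ref{exist}. Hence $T_\te=\te$ and $\vol(\te)=c$.

The form $\te$ vanishes on the fibres of $E$ lying over $U$. The potential of a strictly positive current must be $-\infty$ on these compact curves, so $E\subset E_{nK}(\te)$. By Theorem \ref{strict}, the function in the statement is constant for $t\geq0$.

Suppose that it is differentiable at $0$. For small $t>0$ there are then $\te$-psh functions $\f_t$ with
$$\te+dd^c\f_t\geq t[E],\qquad(\te+dd^c\f_t)^3_\ac\geq(1-o(t))\,\te^3 .$$
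Put $w_t=\f_t/t$. On the connected open set $\Omega'=\{\te>0\}$, inequality \eqref{amgm} gives
\begin{equation}\label{wt}
\Delta w_t\geq\tr_\te[E]-\e_t,\qquad\text{where }0<\e_t\to0 .
\end{equation}
Normalize $w_t$ to have maximum zero on $\{\sigma\geq-L\}$, with $L$ as in \S\ref{liouville}. On the rest of $X\setminus E$, the function $w_t-\e_t\rho$ is subharmonic and tends to $-\infty$ along $E$. So $w_t\leq\e_t\rho$ everywhere.

The function $\rho$ is integrable. By the compactness theorem for subharmonic functions, a subsequence of $w_t$ converges in $L^1_{\mathrm{loc}}(\Omega')$ to a subharmonic function $w\leq0$. By Lemma \ref{liou}(1), $w$ is constant. But \eqref{wt} gives $\Delta w\geq\tr_\te[E]$, and $\Omega'$ meets $E$. This is a contradiction.
\end{proof}

\begin{thebibliography}{LMMQ}
\bibitem[B\l]{Bl} Z.~B\l ocki, \emph{On the uniform estimate in the Calabi-Yau theorem, II}, Sci. China Math. 54 (2011).
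\bibitem[Bou1]{Bou1} S.~Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. 13 (2002).
\bibitem[Bou2]{Bou2} S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ec. Norm. Sup. 37 (2004).
\bibitem[BDPP]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).
\bibitem[BEGZ]{BEGZ} S.~Boucksom, P.~Eyssidieux, V.~Guedj, A.~Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010).
\bibitem[BFJ]{BFJ} S.~Boucksom, C.~Favre, M.~Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).
\bibitem[BGL]{BGL} S.~Boucksom, V.~Guedj, C.~H.~Lu, \emph{Volumes of Bott-Chern classes}, arXiv:2406.01090.
\bibitem[Ch]{Ch} P.~Cherrier, \emph{\'Equations de Monge-Amp\`ere sur les vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. 111 (1987).
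\bibitem[Dem1]{Dem92} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992).
\bibitem[Dem2]{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book.
\bibitem[DP]{DP} J.-P.~Demailly, M.~P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004).
\bibitem[DFT]{DFT} E.~Di Nezza, E.~Floris, S.~Trapani, \emph{Divisorial Zariski decomposition and some properties of full mass currents}, arXiv preprint (2015).
\bibitem[F]{F} T.~Fujita, \emph{On Zariski problem}, Proc. Japan Acad. 55 (1979).
\bibitem[GL]{GL} V.~Guedj, C.~H.~Lu, \emph{Quasi-plurisubharmonic envelopes 3: Solving Monge-Amp\`ere equations on hermitian manifolds}, J. Reine Angew. Math. 800 (2023).
\bibitem[GM]{GM} R.~Guyett, R.~Mc Gowan, \emph{Regularity of solutions to complex Monge-Amp\`ere equations in big classes}, arXiv:2611.23094.
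\bibitem[KN]{KN} S.~Ko\l odziej, N.~C.~Nguyen, \emph{Stability and regularity of solutions of the Monge-Amp\`ere equation on Hermitian manifolds}, Adv. Math. 346 (2019).
\bibitem[LX]{LX} B.~Lehmann, J.~Xiao, \emph{Positivity functions for curves on algebraic varieties}, Algebra Number Theory 13 (2019).
\bibitem[LMMQ]{LMMQ} B.~Liu, X.~Ma, G.~Marinescu, X.~Qin, \emph{Strong transcendental holomorphic Morse inequality on compact K\"ahler manifolds}, arXiv:2612.11167.
\bibitem[N]{N} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14 (2004).
\bibitem[PS]{PS} D.~H.~Phong, J.~Sturm, \emph{The Dirichlet problem for degenerate complex Monge-Amp\`ere equations}, Comm. Anal. Geom. 18 (2010).
\bibitem[To]{To} V.~Tosatti, \emph{Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153.
\bibitem[TWWY]{TWWY} V.~Tosatti, Y.~Wang, B.~Weinkove, X.~Yang, \emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, Calc. Var. Partial Differential Equations 54 (2015).
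\bibitem[TW]{TW} V.~Tosatti, B.~Weinkove, \emph{The complex Monge-Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc. 23 (2010).
\bibitem[Ts]{Ts} H.~Tsuji, \emph{Existence and degeneration of K\"ahler-Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. 281 (1988).
\bibitem[WN]{WN} D.~Witt Nystr\"om, \emph{Duality between the pseudoeffective and the movable cone on a projective manifold}, J. Amer. Math. Soc. 32 (2019).
\bibitem[XZ]{XZ} M.~Xia, K.~Zhang, \emph{A counterexample to the bounded mass property}, arXiv:2608.21053.
\bibitem[Zar]{Zar} O.~Zariski, \emph{The theorem of Riemann-Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. 76 (1962).
\end{thebibliography}

\end{document}
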